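\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the existence of insensitizing controls\\ for the heat equation under domain variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ervedoza, Lissy and Privat proved that a distributed control can make the local $L^2$ norm of a solution of the heat equation exactly insensitive to finitely many deformations of the domain, and almost insensitive to all the others. We give a short proof of this result, in both of their geometric settings and with their constraints on the final state. The shape derivative is a product of two normal derivatives, and we observe that it is enough to steer one of them while the other hardly moves. This requires only unique continuation for a single heat equation and the implicit function theorem. The coupled adjoint system, Brouwer's theorem and Carleman estimates are not needed. Combined with the null controllability of the heat equation, the argument also handles constraints on the final state when the control and observation sets are disjoint, a case which these authors left open.
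\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The insensitizing problem for domain variations, framework}

This note gives a simpler proof of the main result of Ervedoza, Lissy and Privat \cite{ELP}. We begin with their setting.

Let $T>0$, let $\Omega_0\subset\R^d$ be a bounded connected open set of class $C^2$, and let $\omega,\Theta$ be nonempty open subsets of $\Omega_0$. We write
\[
Q_U=(0,T)\times U,\qquad Q=Q_{\Omega_0},\qquad \Sigma=(0,T)\times\partial\Omega_0,\qquad H=L^2(\Sigma),\qquad P=\partial_t-\Delta .
\]
Functions are real valued and are extended by zero when necessary. A \emph{control} is an element of $L^2(Q_\omega)$. Given a source $\xi\in L^2((0,T)\times\R^d)$, a control $h$ and a bounded $C^2$ domain $\Omega$, let $y_{\Omega,h}$ solve $Py=\xi+h$ in $Q_\Omega$ with zero initial and Dirichlet data, and set
\[
J_h(\Omega)=\frac12\int_0^T\!\!\int_\Theta y_{\Omega,h}^2\,dx\,dt,
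\qquad
J_h'(\V)=\frac{d}{d\tau}J_h\big((\operatorname{Id}+\tau\V)(\Omega_0)\big)\Big|_{\tau=0},
\quad \V\in W^{3,\infty}(\R^d,\R^d).
\]
Like \cite{ELP}, we start from the expression of this derivative computed by Lissy, Privat and Simpor\'e \cite[proof of Proposition~1.1]{LPS}:
\begin{equation}\label{derivative}
J_h'(\V)=\int_\Sigma(\V\cdot\mathbf n)\,\partial_ny_h\,\partial_nz_h\,d\sigma\,dt,
\end{equation}
where
\begin{equation}\label{system}
\left\{
\begin{array}{rclll}
\partial_ty_h-\Delta y_h&=&\xi+h\ \text{ in }Q,\quad& y_h=0\text{ on }\Sigma,\quad& y_h(0)=0,\\[2pt]
-\partial_tz_h-\Delta z_h&=&\one_\Theta y_h\ \text{ in }Q,& z_h=0\text{ on }\Sigma,& z_h(T)=0.
\end{array}
\right.
\end{equation}

\begin{definition}
Let $\mathcal E$ be a subspace of $W^{3,\infty}(\R^d,\R^d)$ and let $\varepsilon>0$. A control $h$ is $(\mathcal E,\varepsilon)$-insensitizing if
\[
J_h'(\V)=0\ \text{ for all }\V\in\mathcal E,
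\qquad
|J_h'(\V)|\le\varepsilon\norm{\V}_{W^{3,\infty}}\ \text{ for all }\V\in W^{3,\infty}(\R^d,\R^d).
\]
The source $\xi$ is null-controllable if $y_h(T)=0$ for some control $h$.
\end{definition}

From now on, \emph{the source $\xi$, the finite-dimensional subspace $\mathcal E$ and the number $\varepsilon>0$ are fixed and arbitrary}. Two questions are considered.
\begin{enumerate}
\item[\bf Q.] Is there an $(\mathcal E,\varepsilon)$-insensitizing control?
\item[\bf Q'.] Can such a control also bring $y_h(T)$ close to a target, or exactly to zero?
\end{enumerate}

\subsection{Main results}

Statements of \cite{ELP} are quoted with the numbering of the arXiv version.

\begin{center}
\fbox{\textbf{Case $\omega\cap\Theta=\emptyset$ and $\Theta\Subset\Omega_0$}}
\end{center}

In this case the assumption is
\begin{equation}\label{disjoint}
\omega\cap\Theta=\emptyset,\qquad\Theta\Subset\Omega_0,\qquad\Omega_0\setminus\overline\Theta\text{ is connected},
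\end{equation}
and the statement to be proved is \cite[Theorem~1.7]{ELP}.

\begin{theorem}\label{thm-disjoint}
Under \eqref{disjoint}, there exists an $(\mathcal E,\varepsilon)$-insensitizing control.
\end{theorem}

Question {\bf Q'} in this geometry belongs to Open problem \#1 of \cite{ELP}. Our method answers it in a few more lines. This complement, which is new to our knowledge, is not used in the other proofs.

\begin{theorem}\label{thm-new}
Assume \eqref{disjoint}. For every control $h_0$, there exists an $(\mathcal E,\varepsilon)$-insensitizing control $h$ with $y_h(T)=y_{h_0}(T)$. In particular, conclusions {\rm(a)} and {\rm(b)} of Theorem~\ref{thm-meet} below hold in this setting too.
\end{theorem}

\begin{center}
\fbox{\textbf{Case $\omega\cap\Theta\neq\emptyset$}}
\end{center}

Here no other geometric condition is imposed. Conclusions (a) and (b) below form \cite[Theorem~1.11]{ELP}. We obtain them from a more precise statement: a smooth local modification of the state makes any control insensitizing.

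\begin{theorem}\label{thm-meet}
Assume $\omega\cap\Theta\ne\emptyset$. For every control $h_0$, there exists $u\in C_c^\infty(Q_{\omega\cap\Theta})$ such that the control $h=h_0+Pu$, whose state is $y_h=y_{h_0}+u$, is $(\mathcal E,\varepsilon)$-insensitizing. In particular:
\begin{enumerate}
\item[\rm(a)] for every $y_T\in L^2(\Omega_0)$, some $(\mathcal E,\varepsilon)$-insensitizing control satisfies $\norm{y_h(T)-y_T}_{L^2(\Omega_0)}\le\varepsilon$;
\item[\rm(b)] if $\xi$ is null-controllable, some $(\mathcal E,\varepsilon)$-insensitizing control satisfies $y_h(T)=0$.
\end{enumerate}
\end{theorem}

All the controls we construct satisfy $\norm{\partial_ny_h}_H\norm{\partial_nz_h}_H\le\varepsilon$. This gives the bound on $\int_0^T\partial_ny_h\,\partial_nz_h\,dt$ in $L^1(\partial\Omega_0)$ stated in \cite[Theorems~1.6 and~1.10]{ELP} as well.

\begin{center}
\fbox{\textbf{The two ingredients}}
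\end{center}

The first ingredient involves no differential equation. It says that constraints on a product can be met as soon as one factor can be moved freely, up to small errors in both.

\begin{proposition}\label{prop-product}
Let $R$ be a linear subspace of $H\times H$ whose closure contains $H\times\{0\}$ or $\{0\}\times H$. Let $A$ be a translate of $R$, and let $E$ be a finite-dimensional subspace of $L^\infty(\Sigma)$. Then there exists $(f,g)\in A$ such that
\[
\norm f_H\norm g_H\le\varepsilon\qquad\text{and}\qquad\int_\Sigma vfg\,d\sigma\,dt=0\quad\text{for all }v\in E .
\]
\end{proposition}

The second is an approximation property of Runge type for one heat equation. For $F\in L^2(Q)$, let $SF$ be the solution of $Py=F$ in $Q$ with $y=0$ on $\Sigma$ and $y(0)=0$.

\begin{proposition}\label{prop-runge}
Let $K\subset\Omega_0$ be a compact set, possibly empty, such that $D=\Omega_0\setminus K$ is connected. Let $O\subset D$ be open and nonempty. For every $f\in H$, there is a sequence $k_j\in C_c^\infty(Q_O)$ such that
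\[
\partial_nSk_j\to f\ \text{ in }H,\qquad \one_KSk_j\to0\ \text{ in }L^2(Q),\qquad (Sk_j)(T)\to0\ \text{ in }H^1_0(\Omega_0).
\]
\end{proposition}

Under \eqref{disjoint}, this moves $\partial_ny_h$ while $\partial_nz_h$ stays almost fixed. When $\omega$ meets $\Theta$, the same statement with time reversed moves $\partial_nz_h$ while $\partial_ny_h$ stays fixed.

\subsection{Bibliographical comments}

Insensitizing controls go back to Lions \cite{Lions}, and their approximate version to Bodart and Fabre \cite{BF}. Variations of the domain were introduced in \cite{LPS}. For intersecting sets, that article obtains approximate insensitizing, and exact insensitizing when $\dim\mathcal E\le2$.

The only earlier proof of the general result that we know is the one in \cite{ELP}. It has three parts. First, the pairs $(\partial_ny_h,\partial_nz_h)$ are shown to be dense in $H\times H$, through unique continuation for a coupled forward-backward system with $L^2$ boundary data. Next, the quadratic constraints are solved by Brouwer's theorem, using two specially designed controls per constraint, and a bound on the fixed point makes this compatible with approximate insensitizing. Finally, the condition $y_h(T)=0$ is obtained from a Carleman estimate and the minimization of a functional on an abstract completion. Proposition~\ref{prop-product} replaces the second part and makes the joint density unnecessary. The third part disappears because the correction in Theorem~\ref{thm-meet} does not affect the final state.

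Several ideas used below are borrowed. Deducing Runge approximation from unique continuation is the classical argument of Lax and Malgrange \cite{Lax,Malgrange}; see \cite{Jones} for the heat equation. Unique continuation in $\Omega_0\setminus\overline\Theta$ is also the opening move of \cite[Section~2.1]{ELP}. Regarding $y_h$ as a control for $z_h$, and then reading $h$ off the first equation, is a familiar device for cascade systems, and \cite[Theorem~1.14]{ELP} uses it for exact insensitizing. Lastly, the second step in the proof of Proposition~\ref{prop-product} is a nonlinear form of the principle that approximation from a dense subspace can respect finitely many linear constraints exactly \cite{Yamabe}.

\subsection{Further comments and open problems}

The joint density statements \cite[Propositions~1.4 and~1.8]{ELP} have their own interest; we bypass them and do not reprove them. Likewise, Theorem~\ref{thm-new} avoids the unique continuation question raised in Open problem \#1 of \cite{ELP}, and does not settle it. We do not revisit the partial results of \cite{ELP} on exact insensitizing for all deformations at once.

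Our argument leaves two questions open. How does the norm of the control depend on $\varepsilon$ and $\mathcal E$? What happens when $\Theta$ separates $\omega$ from $\partial\Omega_0$?

\subsection{Outline}

Section~\ref{sec-tools} proves the two propositions and derives a criterion for insensitizing. The criterion is checked for disjoint sets in Section~\ref{sec-disjoint} and for intersecting sets in Section~\ref{sec-meet}.

\section{The two ingredients}\label{sec-tools}

\subsection{Proof of Proposition \ref{prop-product}}

By symmetry, we may assume that $H\times\{0\}\subset\overline R$.

\paragraph{First step: discarding the constraints which always hold.}
For $g\in H$, let $E_g=\{v\in E: vg=0\text{ a.e.}\}$. Choose $(f_*,g_*)\in A$ for which $\dim E_{g_*}$ is minimal. We claim that
\begin{equation}\label{kernel}
E_{g_*}\subset E_g\qquad\text{for all }(f,g)\in A .
\end{equation}
Indeed, for each $s\in\R$, the function $g_s=g_*+s(g-g_*)$ is the second component of an element of $A$. The sets $\{g_s=0,\ g\ne g_*\}$, $s\in\R$, are pairwise disjoint, so one of them has measure zero. For this $s$, we have $g=g_*=0$ almost everywhere on $\{g_s=0\}$, hence $E_{g_s}\subset E_{g_*}\cap E_g$. Minimality forces $E_{g_s}=E_{g_*}$, which proves \eqref{kernel}.

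Let $v_1,\dots,v_m$ be a basis of a complement of $E_{g_*}$ in $E$. The functions $v_ig_*$ are then linearly independent. By \eqref{kernel}, a pair $(f,g)\in A$ satisfies all the integral constraints as soon as it is a zero of
\[
\Phi:H\times H\to\R^m,\qquad\Phi(f,g)=\Big(\int_\Sigma v_ifg\,d\sigma\,dt\Big)_{1\le i\le m}.
\]

\paragraph{Second step: solving the other constraints near $p_*=(0,g_*)$.}
The map $\Phi$ is bilinear and continuous, hence smooth. It vanishes at $p_*$, and
\[
d\Phi(p_*)(f,g)=\big(\langle f,v_ig_*\rangle_H\big)_{1\le i\le m}.
\]
By linear independence, $d\Phi(p_*)$ maps $H\times\{0\}$ onto $\R^m$. The image of $R$ is thus a dense subspace of $\R^m$, that is, $\R^m$ itself. So there is a linear map $r:\R^m\to R$ with $d\Phi(p_*)\circ r=\operatorname{Id}$. The implicit function theorem, applied to $(p,\lambda)\mapsto\Phi(p+r\lambda)$ at $(p_*,0)$, gives a continuous map $p\mapsto\lambda(p)\in\R^m$, defined near $p_*$ in $H\times H$, such that
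\[
\Phi\big(p+r\lambda(p)\big)=0,\qquad\lambda(p_*)=0 .
\]
(If $m=0$, take $r\lambda(p)=0$.)

Since $p_*=(f_*,g_*)-(f_*,0)\in\overline A$, there are $p_j\in A$ tending to $p_*$. For large $j$, the pairs $(f_j,g_j)=p_j+r\lambda(p_j)$ belong to $A$ and are zeros of $\Phi$. They tend to $(0,g_*)$, so $\norm{f_j}_H\norm{g_j}_H\to0$. \qed

\subsection{Proof of Proposition \ref{prop-runge}}

We use two textbook facts about the heat equation.

\begin{itemize}
\item[(MR)] \emph{Maximal regularity} \cite[Section~7.1.3]{Evans}. Let
\[
W=H^1(0,T;L^2(\Omega_0))\cap L^2(0,T;H^2\cap H^1_0(\Omega_0)).
\]
The map $y\mapsto(Py,y(0))$ is an isomorphism from $W$ onto $L^2(Q)\times H^1_0(\Omega_0)$. The space $W$ embeds continuously in $C([0,T];H^1_0(\Omega_0))$, and $\partial_n:W\to H$ is bounded by the trace theorem.
\item[(UC)] \emph{Unique continuation}, a case of Holmgren's theorem \cite[Section~8.6]{Hormander}. Let $O\subset D$ be nonempty open sets, with $D$ connected. If $\psi\in L^2(Q_D)$ solves $\partial_t\psi+\Delta\psi=0$ in the sense of distributions and vanishes in $Q_O$, then $\psi=0$.
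\end{itemize}

An element of $L^2(Q_D)$ orthogonal to $C_c^\infty(Q_O)$ and to $P\,C_c^\infty(Q_D)$ satisfies exactly the assumptions of (UC). Therefore
\begin{equation}\label{dense}
C_c^\infty(Q_O)+P\,C_c^\infty(Q_D)\quad\text{is dense in }L^2(Q_D).
\end{equation}

By density and a diagonal argument, it suffices to treat $f=\zeta|_\Sigma$ with $\zeta\in C_c^\infty((0,T)\times\R^d)$. Take $\rho\in C^2(\overline{\Omega_0})$ vanishing on $K\cup\partial\Omega_0$, with $\partial_n\rho=1$ on $\partial\Omega_0$. For instance, cut off the function $-\operatorname{dist}(\cdot,\partial\Omega_0)$, which is $C^2$ near the boundary \cite[Lemma~14.16]{GT}; we do this so that $\rho$ vanishes in a neighbourhood of $K$.

Then $P(\rho\zeta)$ vanishes outside $Q_D$. By \eqref{dense}, there are $k_j\in C_c^\infty(Q_O)$ and $\phi_j\in C_c^\infty(Q_D)$ with $k_j+P\phi_j\to P(\rho\zeta)$ in $L^2(Q)$. The functions $w_j=\rho\zeta-\phi_j\in W$ satisfy
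\[
\partial_nw_j=f,\qquad\one_Kw_j=0,\qquad w_j(0)=w_j(T)=0 .
\]
By (MR), $Sk_j-w_j=S(k_j-Pw_j)\to0$ in $W$, and the three convergences follow. \qed

\subsection{A criterion for insensitizing}

Let $\check SF$ be the solution of $-\partial_tz-\Delta z=F$ in $Q$ with $z=0$ on $\Sigma$ and $z(T)=0$. The operator $\check S$ is $S$ conjugated by the time reversal $t\mapsto T-t$, so $\partial_n\check S:L^2(Q)\to H$ is bounded. By \eqref{system}, adding $k$ to the control $h$ adds to $(\partial_ny_h,\partial_nz_h)$ the pair
\[
\mathcal Lk=\big(\partial_nSk,\ \partial_n\check S(\one_\Theta Sk)\big).
\]

\begin{corollary}\label{criterion}
Let $\mathcal U$ be a linear space of controls such that the closure of $\mathcal L(\mathcal U)$ contains $H\times\{0\}$ or $\{0\}\times H$. Then, for every control $h_0$, the set $h_0+\mathcal U$ contains an $(\mathcal E,\varepsilon)$-insensitizing control.
\end{corollary}

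\begin{proof}
Apply Proposition~\ref{prop-product} with
\[
R=\mathcal L(\mathcal U),\qquad A=\{(\partial_ny_h,\partial_nz_h):h\in h_0+\mathcal U\},\qquad E=\{\V\cdot\mathbf n:\V\in\mathcal E\}.
\]
By \eqref{derivative}, the resulting control satisfies $J_h'=0$ on $\mathcal E$ and, for every $\V$,
\[
|J_h'(\V)|\le\norm{\V\cdot\mathbf n}_{L^\infty(\partial\Omega_0)}\norm{\partial_ny_h}_H\norm{\partial_nz_h}_H\le\varepsilon\norm{\V}_{W^{3,\infty}}.\qedhere
\]
\end{proof}

\section{The case $\omega\cap\Theta=\emptyset$ and $\Theta\Subset\Omega_0$}\label{sec-disjoint}

Assume \eqref{disjoint}. Being open, $\omega$ is disjoint from $\overline\Theta$, so Proposition~\ref{prop-runge} applies with $K=\overline\Theta$ and $O=\omega$.

\subsection{Proof of Theorem \ref{thm-disjoint}}

For $f\in H$, Proposition~\ref{prop-runge} gives controls $k_j$ with $\partial_nSk_j\to f$ in $H$ and $\one_\Theta Sk_j\to0$ in $L^2(Q)$. Hence $\mathcal Lk_j\to(f,0)$, and Corollary~\ref{criterion} applies with $\mathcal U=L^2(Q_\omega)$. \qed

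\subsection{Proof of Theorem \ref{thm-new}}

Here, and only here, we use the null controllability of the heat equation \cite[Chapter~I]{FI}: for $0<T'<T$, there is $C>0$ such that any state $y^0\in L^2(\Omega_0)$ at time $T'$ can be driven to zero at time $T$, under homogeneous Dirichlet conditions, by a source in $L^2((T',T)\times\omega)$ of norm at most $C\norm{y^0}_{L^2(\Omega_0)}$.

Let $\mathcal U=\{k\in L^2(Q_\omega):(Sk)(T)=0\}$. Let $T'\in(0,T)$ and let $f\in H$ vanish for $t>T'$. Proposition~\ref{prop-runge}, used on the interval $(0,T')$, gives controls $k_j$ on that interval, with $(Sk_j)(T')\to0$ in $H^1_0(\Omega_0)$. Continue $k_j$ on $(T',T)$ by the null control above, whose norm tends to zero. Then $k_j\in\mathcal U$, and (MR) on $(T',T)$ shows that $Sk_j$ and $\partial_nSk_j$ tend to zero in $L^2$ on this last interval. Thus $\partial_nSk_j\to f$ and $\one_\Theta Sk_j\to0$ on the whole of $(0,T)$, and $\mathcal Lk_j\to(f,0)$.

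As $T'$ varies, such functions $f$ are dense in $H$. Corollary~\ref{criterion} therefore gives an $(\mathcal E,\varepsilon)$-insensitizing control $h\in h_0+\mathcal U$, and $y_h(T)=y_{h_0}(T)$. Conclusions (a) and (b) follow by choosing $h_0$ as in the last paragraph of Section~\ref{sec-meet}, which does not involve $\Theta$. \qed

\section{The case $\omega\cap\Theta\neq\emptyset$}\label{sec-meet}

\subsection{Proof of Theorem \ref{thm-meet}}

Let $O=\omega\cap\Theta$ and $\mathcal U=P\,C_c^\infty(Q_O)$, which is a space of controls. For $u\in C_c^\infty(Q_O)$, we have $SPu=u=\one_\Theta u$, so that
\[
\mathcal L(Pu)=(0,\partial_n\check Su).
\]
By Proposition~\ref{prop-runge} with $K=\emptyset$ and time reversed, the functions $\partial_n\check Su$ are dense in $H$. Corollary~\ref{criterion} thus gives an $(\mathcal E,\varepsilon)$-insensitizing control $h=h_0+Pu$. Its state is $y_h=y_{h_0}+u$, and in particular $y_h(T)=y_{h_0}(T)$.

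It remains to choose $h_0$. For (b), take a control with $y_{h_0}(T)=0$. For (a), take one with $\norm{y_{h_0}(T)-y_T}_{L^2(\Omega_0)}\le\varepsilon$. It exists because the states $(Sk)(T)$, $k\in L^2(Q_\omega)$, are dense in $L^2(\Omega_0)$, by the following classical argument. If $\psi_T$ is orthogonal to all of them, Duhamel's formula shows that $\psi(t)=e^{(T-t)\Delta}\psi_T$ vanishes in $Q_\omega$, where $e^{t\Delta}$ is the Dirichlet heat semigroup. Then $\psi=0$ by (UC), and letting $t\to T$ gives $\psi_T=0$. \qed

\begin{thebibliography}{99}

\bibitem{BF}
O.~Bodart and C.~Fabre.
\newblock Controls insensitizing the norm of the solution of a semilinear heat equation.
\newblock {\em J. Math. Anal. Appl.}, 195(3):658--683, 1995.

\bibitem{ELP}
S.~Ervedoza, P.~Lissy, and Y.~Privat.
\newblock Desensitizing control for the heat equation with respect to domain variations.
\newblock {\em J. \'Ec. polytech. Math.}, 9:1397--1429, 2022. Preprint version: arXiv:2012.14327.

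\bibitem{Evans}
L.~C. Evans.
\newblock {\em Partial differential equations}.
\newblock Graduate Studies in Mathematics 19. American Mathematical Society, 1998.

\bibitem{FI}
A.~V. Fursikov and O.~Yu. Imanuvilov.
\newblock {\em Controllability of evolution equations}.
\newblock Lecture Notes Series 34. Seoul National University, 1996.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Springer, second edition, 1983.

\bibitem{Hormander}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, second edition, 1990.

\bibitem{Jones}
B.~F. Jones, Jr.
\newblock An approximation theorem of Runge type for the heat equation.
\newblock {\em Proc. Amer. Math. Soc.}, 52:289--292, 1975.

\bibitem{Lax}
P.~D. Lax.
\newblock A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations.
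\newblock {\em Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem{Lions}
J.-L. Lions.
\newblock {\em Sentinelles pour les syst\`emes distribu\'es \`a donn\'ees incompl\`etes}.
\newblock Masson, Paris, 1992.

\bibitem{LPS}
P.~Lissy, Y.~Privat, and Y.~Simpor\'e.
\newblock Insensitizing control for linear and semi-linear heat equations with partially unknown domain.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 25:Art.~50, 2019. arXiv:2211.03440.

\bibitem{Malgrange}
B.~Malgrange.
\newblock Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution.
\newblock {\em Ann. Inst. Fourier}, 6:271--355, 1956.

\bibitem{Yamabe}
H.~Yamabe.
\newblock On an extension of the Helly's theorem.
\newblock {\em Osaka Math. J.}, 2(1):15--17, 1950.

\end{thebibliography}

\end{document}
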